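\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hg}{Hg}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SS{\mathfrak{S}}
\def\AA{\mathfrak{A}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\let\mf\mathfrak
\let\mc\mathcal
\let\ol\overline

\title[Hodge groups of superelliptic Jacobians]
{The Hodge group of a superelliptic Jacobian: Galois theory, Lie theory, algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of the curve $y^q=f(x)$, where $q$ is a power of a prime $p$ and $f$ has degree $n\ge 5$ and Galois group $\SS_n$ or $\AA_n$. We show that the derived Mumford--Tate group of $J$ is as large as the polarization and the action of $\mu_q$ allow. This settles a problem of Xue and Zarhin, who treated the case where $p\nmid n$ and $n$ avoids certain congruence classes.

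We also prove the Mumford--Tate conjecture for $J$, and the Hodge and Tate conjectures for all powers of $J$, whose Hodge classes need not be generated by divisors.

For $q>2$, the Hodge group of the new part of $J$ is the full unitary group, except when $n$ is a power of $p$ and $q\ge 3n$. The main theorem fails for every exponent that is not a prime power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the smooth projective curve $C$ with affine equation
\[
y^q=f(x),
\]
and its Jacobian $J$. Here $q$ is a power of a prime $p$, and $f$ is a separable polynomial of degree $n\ge5$ over a finitely generated field $K\subset\C$. If $f$ is very general, the Hodge structure of $J$ is governed by monodromy. We show that ``very general'' can be replaced by a condition that is easy to check for a given polynomial over $\Q$, namely that its Galois group contains $\AA_n$.

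The results are stated in \S\ref{s:main}. The argument has three parts.
\begin{enumerate}
\item[(A)] In \S\ref{s:prelim} we show that each eigenspace of $\mu_q$ on the $p$-adic cohomology of $C$ is congruent to a piece of the permutation representation on the roots of $f$. We also show that Hodge numbers tell these eigenspaces apart.
\item[(B)] In \S\ref{s:monoI}--\ref{s:monoII} we determine the $p$-adic monodromy group. A $3$-cycle (or a double transposition, if $p=3$) lifts to an element of finite order in the Galois image, which fixes a subspace of codimension two in each eigenspace. This leaves very little room for a Lie algebra normalized by Galois, and Hodge--Tate theory eliminates every possibility but the largest.
\item[(C)] In \S\ref{s:hodgegroup} we compute the center of the Hodge group. In \S\ref{s:cycles} we show that the Hodge classes not accounted for by divisors come from Fermat varieties, where they are known to be algebraic.
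\end{enumerate}
Two complements are proved in \S\ref{s:complements}. No computer calculation is used.

\subsection{Notation}
We let $\zeta\in\mu_q$ act on $C$ by $(x,y)\mapsto(x,\zeta^{-1}y)$. The letter $d$ denotes a divisor of $q$ greater than $1$. Put $H=H^1(C(\C),\Q)$. Then $H=\bigoplus_d H_d$, where $\mu_q$ acts on $H_d\otimes\C$ through characters of order $d$. Correspondingly $J$ is isogenous to a product $\prod_d J_d$, and $J_q$ is called the \emph{new part} of $J$. Each $H_d$ is a vector space over $\Q(\zeta_d)$.

Let $U_d$ be the algebraic group over $\Q$ of $\Q(\zeta_d)$-linear automorphisms of $H_d$ preserving the cup product, and let $S_d$ be its derived group. For $d>2$ these are the Weil restrictions of a unitary and a special unitary group. For $d=2$ both are the symplectic group. Put
\[
S=\prod_d S_d.
\]
We write $\MT$ and $\Hg$ for the Mumford--Tate and Hodge groups. For a prime $\ell$, we write $G_\ell$ for the identity component of the Zariski closure of the image of $\Gal(\ol K/K)$ in $\GL(H\otimes\Q_\ell)$.

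\subsection{Main results}\label{s:main}

\begin{theorem}\label{t:main}
Suppose that $n\ge5$, that $q$ is a prime power, and that the Galois group of $f$ over $K$ is $\SS_n$ or $\AA_n$.
\begin{enumerate}
\item[(a)] The derived group of $\MT(J)$ is $S$.
\item[(b)] The Mumford--Tate conjecture holds for $J$: we have $G_\ell=\MT(J)\otimes\Q_\ell$ for every prime $\ell$.
\item[(c)] The Hodge and Tate conjectures hold, in every codimension, for every power of $J$.
\end{enumerate}
\end{theorem}

For example, the theorem applies to $y^q=x^n-x-1$ for all $n\ge5$ and all prime powers $q$, since this polynomial has Galois group $\SS_n$ over $\Q$ \cite{Os}.

\begin{theorem}\label{t:hodge}
Under the same hypotheses $\Hg(J_d)=U_d$, unless $n$ is a power of $p$ and $d\ge3n$. In that case $\Hg(J_d)$ contains $S_d$ and has codimension $\varphi(d/n)/2$ in $U_d$.
\end{theorem}

There is a geometric counterpart, which needs no assumption on how the family degenerates.

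\begin{corollary}\label{c:family}
Let $B$ be a smooth connected complex variety, and let $f\in\mc O(B)[x]$ have degree $n\ge5$ and invertible leading coefficient and discriminant. Suppose that $\pi_1(B)$ permutes the roots of $f$ through $\SS_n$ or $\AA_n$. Then for every prime power $q$, the connected algebraic monodromy group of the family $y^q=f(x)$ is $S$.
\end{corollary}

By Theorem~\ref{t:main}(a), the new part of $J$ is simple. So the next statement shows that the restriction to prime powers is necessary.

\begin{proposition}\label{p:composite}
Suppose that $m>1$ is not a prime power. For infinitely many $n$ there is a polynomial $f\in\Q[x]$ of degree $n$ with Galois group $\SS_n$ such that the new part of the Jacobian of $y^m=f(x)$ is not simple.
\end{proposition}

\subsection{Relation to earlier work}
Assume that the Galois group is $\SS_n$ or $\AA_n$. The endomorphism algebra of $J$ was determined by Zarhin when $p\nmid n$ or $q\mid n$ (see \cite{Z3} and its references), and by Xue \cite{X1} in the remaining case. Zarhin also treated the Hodge group for $q=2$ \cite{Z1} and $q=3$ \cite{Z2}. We use his result for $q=2$ as an input.

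For $p\nmid n$, Xue and Zarhin computed the center of the Hodge group, and stated the goal of proving that $\Hg(J_q)=U_q$ \cite[\S1]{XZ1}. This was achieved in \cite{XZ2} for $n>q$, and by Xue \cite{X2} for $n<q$, provided that one of the following holds:
\begin{itemize}
\item $n=q+1$;
\item $p$ is odd and $n\not\equiv1\pmod q$;
\item $p=2$, $n\not\equiv1\pmod q$ and $n\not\equiv q-1\pmod{2q}$.
\end{itemize}
These conditions supply an eigenspace whose two Hodge numbers are coprime. Theorem~\ref{t:hodge} removes them, and allows $p\mid n$ as well.

Garnek \cite{Ga} proved the Hodge, Tate and Mumford--Tate conjectures when $q=p$ is odd, $p\nmid n$, $K=\Q(\zeta_p)$, the Galois group is doubly transitive, and some prime not above $p$ divides the discriminant of $f$ exactly once. In that situation he also describes the $p$-adic image itself. His introduction lists some further known cases. We need no hypothesis on the discriminant.

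Xue and Zarhin observed that when $q$ is not prime, powers of $J$ typically carry Hodge classes not generated by divisors \cite[\S1]{XZ1}. A recent preprint \cite{OA1} proves the Hodge conjecture for powers of Jacobians at Hodge-generic points of families of abelian covers. This gives another route from Theorem~\ref{t:main}(a) to the Hodge conjecture in (c). Our proof in \S\ref{s:cycles} is independent of it, and follows a construction of Schoen \cite{Sc}.

The idea of controlling the $p$-adic Lie algebra through the action of $\AA_n$ on torsion points is Zarhin's \cite{Z1}, who combined it with lower bounds for the degrees of projective representations. We use elements of finite order instead. The first steps in \S\ref{s:lie} are Clifford theory for a Lie algebra normalized by a primitive group; for finite groups this is carried out by Howard, Millson, Snowden and Vakil in \cite[\S5]{HMSV}. The separation of the factors in \S\ref{s:monoII} follows the pattern of \cite{Ri,XZ2,X2}.

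\section{Preliminaries on the eigenspaces of $\mu_q$}\label{s:prelim}

\subsection{Hodge numbers}
Put $A=\frac1q\Z/\Z$. We identify a non-zero $\alpha\in A$ with a real number in $(0,1)$, and write $\|\alpha\|$ for its distance to $\Z$. The group $\Z_p^\times$ acts on $A$ by multiplication.

For $\alpha=a/q\ne0$, let $V_\alpha$ be the subspace of $H^1(C)$ on which $\zeta$ acts by $\zeta^a$. The coefficients are $\C$ in the Hodge-theoretic arguments and $\C_p$ in the $p$-adic ones. The cup product makes $V_{-\alpha}$ dual to $V_\alpha$. The regular differentials in the $\alpha$-eigenspace are spanned by the forms $x^j\,dx/y^a$ with $1\le j+1<n\alpha$. Their number is
\[
s(\alpha)=\lceil n\alpha\rceil-1.
\]
Hence $\dim V_\alpha=s(\alpha)+s(-\alpha)$. This is $n-2$ if $n\alpha\in\Z$, and $n-1$ otherwise.

We call $\alpha$ \emph{mixed} if $s(\alpha)$ and $s(-\alpha)$ are both positive. This happens exactly when $\|\alpha\|>1/n$.

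\begin{lemma}\label{l:separate}
Let $\alpha$ and $\beta$ be distinct non-zero elements of $A$. There is a $u\in\Z_p^\times$ such that $s(u\alpha)\ne s(u\beta)$ and at least one of $u\alpha$, $u\beta$ is mixed.
\end{lemma}

\begin{proof}
Put $\delta=\alpha-\beta$. If $s(u\alpha)=s(u\beta)$, then $u\alpha$ and $u\beta$ lie in the same interval $(j/n,(j+1)/n]$, so $\|u\delta\|<1/n$. As $n\ge5$, it is enough to find $u$ with
\[
\|u\delta\|\ge\tfrac15\qquad\text{and}\qquad\max(\|u\alpha\|,\|u\beta\|)>\tfrac15.
\]
The elements of a given order $e>1$ form one orbit of $\Z_p^\times$. The largest value of $\|\cdot\|$ on this orbit is $(e-1)/2e$ if $e$ is odd, $1/2$ if $e=2$, and $1/2-1/e$ if $4\mid e$. This value is always at least $1/4$, and it exceeds $2/5$ if $e\ge7$ and $e\ne8$.

Let $e$ be the order of $\delta$. If $e\le5$, the first inequality holds for every $u$, and we choose $u$ with $\|u\alpha\|\ge1/4$. If $e\ge7$ and $e\ne8$, we choose $u$ with $\|u\delta\|>2/5$. The second inequality then follows from the triangle inequality.

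If $e=8$, choose $u$ with $u\delta=3/8$. Suppose first that $8\alpha=8\beta=0$. Then $\|u\alpha\|$ and $\|u\beta\|$ are multiples of $1/8$ with sum at least $3/8$, so one of them is at least $1/4$. Otherwise one of the two elements, say $\alpha$, has order $2^k\ge16$. Multiplying $u$ by $1+2^{k-1}$ fixes $u\delta$ and translates $u\alpha$ by $1/2$. For one of these two choices of $u$ we have $\|u\alpha\|\ge1/4$.
\end{proof}

\subsection{An upper bound for the Mumford--Tate group}\label{s:upper}
Let $L\subset\GL(H)$ be the group of automorphisms that commute with $\mu_q$ and multiply the cup product by a scalar $\nu$. Choose a set $\Phi$ of representatives for $(A\smallsetminus\{0\})/\pm1$. Over $\C$, the group $L$ is the product of the groups $\GL(V_\alpha)$, for $\alpha\in\Phi$ with $2\alpha\ne0$, and one further factor. That factor is $\mathbb G_m$ if $p$ is odd and $\mathrm{GSp}(V_{1/2})$ if $p=2$. So $L$ is connected, with derived group $S$.

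The characters of the torus $L/S$ are generated by $\nu$ and the determinants $\det_\alpha$ on the $V_\alpha$. The Galois conjugates of the image in $L/S$ of the Hodge cocharacter are the cocharacters $c_u$, for $u\in\Z_p^\times$, given by
\[
\langle\nu,c_u\rangle=1,\qquad\langle{\det}_\alpha,c_u\rangle=s(u\alpha).
\]
Let $M\subset L$ be the preimage of the subtorus they generate. It is a connected group over $\Q$ with derived group $S$, and its dimension depends only on $n$ and $q$. For every $\ell$ we have
\begin{equation}\label{e:upper}
G_\ell\subset\MT(J)\otimes\Q_\ell\subset M\otimes\Q_\ell.
\end{equation}
The first inclusion holds for all abelian varieties, by Deligne's theorem that their Hodge classes are absolute \cite{De2}. The second holds because $M$ is defined over $\Q$ and contains the Hodge cocharacter.

\subsection{The permutation module}
Let $k=\ol\F_p$. Let $P$ be the quotient of the permutation module $k^n$ by the constant vectors, and let $D\subset P$ be the image of the vectors with sum zero. Thus $D=P$ if $p\nmid n$, and $\dim D=n-2$ if $p\mid n$. The following fact is classical.

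\begin{lemma}\label{l:socle}
Every non-zero $\AA_n$-submodule of $P$ contains $D$.
\end{lemma}

\begin{proof}
Let $v\in k^n$ be non-constant, and choose a $3$-cycle $c$ that moves it. Then $w=(c-1)v$ is non-zero and supported on three letters. Suppose $w_a\ne0$. Choose $l,m$ outside these three letters, and put $c'=(a\,l\,m)$. Then $(c'-1)w=w_a(e_l-e_a)$. By double transitivity, the submodule generated by $v$ contains every $e_i-e_j$.
\end{proof}

Let $\Gamma$ be a profinite group with a continuous surjection $\pi:\Gamma\to\AA_n$. We call a representation $V$ of $\Gamma$ over $\C_p$ \emph{standard} if $V=\Lambda\otimes_{\mc O}\C_p$, where:
\begin{itemize}
\item $\mc O\subset\C_p$ is the ring of integers of a finite extension of $\Q_p$;
\item $\Lambda$ is a free $\mc O$-module with a continuous action of $\Gamma$;
\item $\Lambda\otimes_{\mc O}k$ is isomorphic to $P$ or to $D$, with $\Gamma$ acting through $\pi$.
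\end{itemize}

\subsection{The eigenspaces are standard}
Suppose that $\mu_q\subset K$ and that the Galois group of $f$ is $\AA_n$. Put $\Gamma=\Gal(\ol K/K)$, and identify $\mu_q(K)$ with $\mu_q(\C_p)$. The group $\Gamma$ acts $\C_p$-linearly on $H^1(C_{\ol K},\Q_p)\otimes\C_p$, preserving each $V_\alpha$. The next result is a form of the known description of the $(1-\zeta)$-torsion of $J$; compare \cite{PS}.

\begin{proposition}\label{p:standard}
Each $V_\alpha$ is a standard representation of $\Gamma$.
\end{proposition}

\begin{proof}
Let $d$ be the order of $\alpha$. Put $\mc O=\Z_p[\zeta_d]$ and $\lambda=1-\zeta_d$. Let $R$ be the set of roots of $f$, let $X=\mathbb A^1\smallsetminus R$, and let $C^\circ\to X$ be the \'etale $\mu_q$-cover obtained from $C$.

This cover and the character $\alpha$ define a rank one lisse $\mc O$-sheaf $\mc L$ on $X$. Put $T=H^1(X_{\ol K},\mc L)$. Then $T\otimes\C_p$ is the $\alpha$-eigenspace of $H^1(C^\circ_{\ol K},\Q_p)\otimes\C_p$, which contains $V_\alpha$.

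Since $\zeta_d\equiv1\pmod\lambda$, the sheaf $\mc L/\lambda\mc L$ is the constant sheaf $\F_p$. The groups $H^0$ and $H^2$ of $\mc L$ on $X_{\ol K}$ vanish, because $\mc L$ is geometrically non-trivial and $X$ is affine. The long exact sequence for multiplication by $\lambda$ therefore gives
\[
T[\lambda]\cong\F_p,\qquad T/\lambda T\cong H^1(X_{\ol K},\F_p)\cong\F_p^R.
\]
The last isomorphism comes from Kummer theory, and it is $\Gamma$-equivariant because $\mu_p\subset K$.

Thus the torsion submodule of $T$ is cyclic and non-zero, and its image in $\F_p^R$ is a $\Gamma$-stable line. As $\AA_n$ is perfect and transitive, this is the line of constants. So $\Lambda=T/T_{\mathrm{tors}}$ has rank $n-1$, and $\Lambda\otimes k\cong P$.

If $\dim V_\alpha=n-1$ we are done. Otherwise $\Lambda\cap V_\alpha$ is a saturated sublattice of rank $n-2$. Its reduction is a submodule of $P$ of dimension $n-2$, which equals $D$ by Lemma~\ref{l:socle}.
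\end{proof}

\section{The $p$-adic monodromy group contains $S$, I}\label{s:monoI}

In this section and in \S\ref{s:monoII}, except where we say otherwise, $K$ is a number field containing $\mu_q$ and the Galois group of $f$ is $\AA_n$. Fix an embedding $\ol K\subset\C_p$, and put $\mf g=\Lie(G_p)\otimes\C_p$. By Faltings' semisimplicity theorem \cite{Fa}, $\mf g$ acts completely reducibly on $H\otimes\C_p$. The main step is the following.

\begin{theorem}\label{t:lie}
We have $[\mf g,\mf g]=\Lie(S)\otimes\C_p$.
\end{theorem}

We first produce some elements of $\mf g$, and use them to deduce parts (a) and (b) of Theorem~\ref{t:main}.

\begin{lemma}\label{l:sen}
For every $u\in\Z_p^\times$ there is an idempotent $\Theta_u\in\mf g$ whose rank on $V_\alpha$ is $s(u\alpha)$, for all $\alpha\ne0$.
\end{lemma}

\begin{proof}
The Hodge--Tate decomposition
\[
H\otimes\C_p=\bigl(H^1(C,\mc O_C)\otimes\C_p\bigr)\oplus\bigl(H^0(C,\Omega^1_C)\otimes\C_p(-1)\bigr)
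\]
is functorial \cite{Fo}, and so commutes with $\mu_q$. By Sen's theorem \cite{Sen}, the projection $\Theta$ onto the second summand lies in $\mf g$. Its rank on $V_\alpha$ is $s(\alpha)$.

The cyclotomic character $\Gal(\ol\Q_p/\Q_p)\to\Z_p^\times$ is surjective. Choose $\sigma$ mapping to $u$, and let it act on $H\otimes\C_p$ through the second factor. It normalizes $\mf g$, which is defined over $\Q_p$, and it carries $V_\alpha$ to $V_{u\alpha}$. Put $\Theta_u=\sigma^{-1}\Theta\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and (b), given Theorem~\ref{t:lie}]
Here $K$ is any finitely generated field. A finite extension of $K$ does not change $G_\ell$. Since $\AA_n$ is perfect, we may adjoin $\mu_q$ and a square root of the discriminant, and so assume that $\mu_q\subset K$ and that the Galois group is $\AA_n$. We show that both inclusions in \eqref{e:upper} are equalities.

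Suppose first that $K$ is a number field. The algebra $\mf g$ contains $\Lie(S)\otimes\C_p$, and the image of $\Theta_u$ in $\Lie(L/S)\otimes\C_p$ is the derivative of $c_u$. Hence $\dim G_p\ge\dim M$, and equality holds in \eqref{e:upper} for $\ell=p$. In particular $\MT(J)=M$. If the Mumford--Tate conjecture holds for an abelian variety over a number field at one prime, then it holds at all primes \cite[Theorem~4.3]{LP}. So equality holds for every $\ell$.

In general, spread $C$ out over a normal variety over $\Q$ with function field $K$. By Hilbert's irreducibility theorem, there is a closed point at which $f$ remains separable of degree $n$ with Galois group $\AA_n$. The $\ell$-adic Galois image of that fiber is conjugate to a subgroup of the image for $C$. Since $\dim M$ depends only on $n$ and $q$, the number field case gives $\dim G_\ell\ge\dim M$.
\end{proof}

The proof of Theorem~\ref{t:lie} has two steps.
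\begin{enumerate}
\item[(i)] When $2\alpha\ne0$, the image of $\mf g$ in $\mf{gl}(V_\alpha)$ contains $\mf{sl}(V_\alpha)$. This follows from a general result on standard representations, proved in \S\ref{s:lie}.
\item[(ii)] Distinct elements of $\Phi$ correspond to distinct simple factors of $[\mf g,\mf g]$. This is detected by the operators $\Theta_u$.
\end{enumerate}

\section{Interlude: Lie algebras normalized by a standard representation}\label{s:lie}

In this section $\Gamma$ is any profinite group with a continuous surjection $\pi:\Gamma\to\AA_n$, where $n\ge5$, and $V$ is a standard representation. Put $h=\dim V$, so that $3\le h<n$.

\subsection{Full subgroups}
We call a subgroup $\Delta\subset\Gamma$ \emph{full} if $\pi(\Delta)=\AA_n$. The group $\AA_n$ has no proper subgroup of index less than $n$. Therefore a subgroup of index less than $n$ in a full subgroup is again full.

\begin{lemma}\label{l:primitive}
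Suppose that a full subgroup $\Delta$ permutes the summands of a decomposition of $V$ into non-zero subspaces. Then there is only one summand.
\end{lemma}

\begin{proof}
There are at most $h<n$ summands, so the stabilizer of one of them is full. It preserves that summand and the sum of the others. Since $2(n-2)>h$, it is enough to show that a non-zero subspace $W$ stable under a full subgroup has dimension at least $n-2$.

The intersection of $W$ with $\Lambda\otimes\mc O_{\C_p}$ is a direct summand of rank $\dim W$, because $\mc O_{\C_p}$ is a valuation ring. Its reduction is a non-zero $\AA_n$-submodule of $P$. By Lemma~\ref{l:socle} it contains $D$.
\end{proof}

\begin{lemma}\label{l:bireflection}
Every closed full subgroup $\Delta$ contains an element $\gamma$, with $\pi(\gamma)\ne1$, that acts on $V$ with finite order and with fixed space of codimension two.
\end{lemma}

\begin{proof}
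Let $c\in\AA_n$ be a $3$-cycle if $p\ne3$, and a double transposition if $p=3$. Its order $e$ is prime to $p$. Lift $c$ to $\Delta$, and let $\gamma$ be the prime-to-$p$ component of the lift in the procyclic group it generates. Then $\pi(\gamma)=c$. The kernel of reduction on $\GL(\Lambda)$ is a pro-$p$ group, so $\gamma^e$ acts trivially on $\Lambda$.

Averaging over the powers of $\gamma$ shows that its fixed spaces on $V$ and on $\Lambda\otimes k$ have the same codimension. On $k^n$ the fixed space of $c$ has codimension two. The same is true on $P$ and $D$, because $c$ is semisimple and these modules differ from $k^n$ only by trivial composition factors.
\end{proof}

\subsection{Elements with two eigenvalues}
We call a diagonalizable operator \emph{unbalanced} if it has exactly two eigenvalues and their multiplicities differ. A Lie algebra acting on a self-dual representation contains no unbalanced operator, since the spectrum of each element is symmetric under negation.

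We need the following part of the classification of representations with two weights; see \cite[\S3]{Se} or \cite[Table~4.2]{Pi}.

\begin{theorem}\label{t:serre}
Let $\mf a$ be a simple Lie algebra over an algebraically closed field of characteristic zero, acting irreducibly on $V$. If some element of $\mf a$ acts as an unbalanced operator, then $(\mf a,V)\cong(\mf{sl}(W),\bigwedge^jW)$ for some $W$ and $j$.
\end{theorem}

The other entries in the classification are the standard and spin representations of orthogonal and symplectic algebras, in which the two multiplicities are equal.

\begin{theorem}\label{t:big}
Let $V$ be standard, and let $\mf h\subset\mf{gl}(V)$ be a Lie subalgebra that acts completely reducibly and is normalized by $\Gamma$. If $\mf h$ contains an unbalanced operator, then $\mf h\supset\mf{sl}(V)$.
\end{theorem}

\begin{proof}
The center of $\mf h$ is diagonalizable, and $\Gamma$ permutes its weight spaces. By Lemma~\ref{l:primitive} it consists of scalars. So the semisimple algebra $\mf s=[\mf h,\mf h]$ contains an unbalanced operator, and in particular is non-zero.

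Let $\mf a$ be a simple ideal of $\mf s$, and let $\Delta\subset\Gamma$ be its stabilizer. The number of simple ideals is at most the rank of $\mf s$, which is less than $n$. So $\Delta$ is a closed full subgroup. Choose $\gamma\in\Delta$ as in Lemma~\ref{l:bireflection}.

\emph{Step 1: $\mf a$ acts irreducibly.}
The group $\Delta$ permutes the $\mf a$-isotypic components of $V$, so there is only one. Write $V=V_1\otimes V_2$, where $\mf a$ acts irreducibly on $V_1$ and trivially on $V_2$. Then $\dim V_1\ge2$. Suppose that $\dim V_2\ge2$ as well.

The group $\Delta$ normalizes the associative algebra $\End(V_1)\otimes1$ generated by $\mf a$. By the Skolem--Noether theorem it acts through $\GL(V_1)\otimes\GL(V_2)$. Write $\gamma=\gamma_1\otimes\gamma_2$. Both factors are diagonalizable, as each has a scalar power.

Neither factor is scalar. Indeed, the normal closure of $\gamma$ in $\Delta$ is full, because $\AA_n$ is simple. If $\gamma_2$ were scalar, this normal closure would act through $\GL(V_1)\otimes1$. It would then preserve a decomposition of $V$ into $\dim V_2$ copies of $V_1$, contradicting Lemma~\ref{l:primitive}. The same argument applies to $\gamma_1$.

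Let $a\ne a'$ be eigenvalues of $\gamma_1$. For each eigenvalue $b$ of $\gamma_2$, counted with multiplicity, at least one of $ab$ and $a'b$ differs from $1$. So the fixed space of $\gamma$ has codimension at least $\dim V_2$, and therefore $\dim V_2=2$. By symmetry $\dim V_1=2$.

The other simple ideals of $\mf s$ commute with $\mf a$, so $\mf s\subset\mf{sl}(V_1)\oplus\mf{sl}(V_2)$. Thus $V$ is a self-dual $\mf s$-module, which is impossible. We conclude that $\mf a$ is irreducible, and $\mf s=\mf a$ by Schur's lemma.

\emph{Step 2: $\mf a=\mf{sl}(V)$.}
By Theorem~\ref{t:serre} we have $\mf a=\mf{sl}(W)$ and $V=\bigwedge^jW$. Put $t=\dim W$, and suppose that $2\le j\le t-2$. Since $V$ is not self-dual, $2j\ne t$, and so $t\ge5$.

The automorphism of $\mf a$ induced by $\gamma$ preserves the isomorphism class of $V$. An outer automorphism would replace $V$ by its dual, so this automorphism is inner. By Schur's lemma, $\gamma$ is a scalar multiple of $\bigwedge^jg$ for some $g\in\SL(W)$. The element $g$ is diagonalizable, since it has finite order modulo scalars. It is not scalar, since $\gamma$ is not.

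Choose an eigenbasis $w_1,\dots,w_t$ for $g$ in which $w_1$ and $w_2$ have different eigenvalues. For each $(j-1)$-element subset $I$ of $\{3,\dots,t\}$, the vectors $w_1\wedge w_I$ and $w_2\wedge w_I$ are eigenvectors of $\gamma$ with different eigenvalues. So at most one of them is fixed. The fixed space of $\gamma$ therefore has codimension at least
\[
\binom{t-2}{j-1}\ge t-2\ge3,
\]
a contradiction. Hence $j=1$ or $j=t-1$, and $\mf a=\mf{sl}(V)$.
\end{proof}

\section{The $p$-adic monodromy group contains $S$, II}\label{s:monoII}

We return to the setting of \S\ref{s:monoI}, and put $\mf g'=[\mf g,\mf g]$. Let $\mf s_\alpha=\mf{sl}(V_\alpha)$ if $2\alpha\ne0$, and let $\mf s_{1/2}=\mf{sp}(V_{1/2})$ if $p=2$. Then
\[
\mf g'\subset\Lie(S)\otimes\C_p=\bigoplus_{\alpha\in\Phi}\mf s_\alpha.
\]

\begin{proposition}\label{p:onefactor}
For every $\alpha\ne0$, the projection $\mf g'\to\mf s_\alpha$ is surjective.
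\end{proposition}

\begin{proof}
Suppose that $2\alpha\ne0$. Apply Lemma~\ref{l:separate} to $\alpha$ and $-\alpha$. It gives a $u$ for which $s(u\alpha)$ and $s(-u\alpha)$ are positive and different. So $\Theta_u$ is unbalanced on $V_\alpha$. The image of $\mf g$ in $\mf{gl}(V_\alpha)$ is completely reducible and normalized by $\Gamma$. By Proposition~\ref{p:standard} and Theorem~\ref{t:big}, it contains $\mf{sl}(V_\alpha)$.

The space $V_{1/2}$ is the cohomology of the curve $y^2=f(x)$. Here we use Zarhin's theorem \cite{Z1}: if $f$ has degree at least $5$ and Galois group $\SS_n$ or $\AA_n$ over a number field, then the $\ell$-adic Lie algebra of the Jacobian of this curve is $\Q_\ell\oplus\mf{sp}$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lie}]
The algebra $\mf g'$ is semisimple and each $\mf s_\alpha$ is simple. So exactly one simple ideal $\mf a_\alpha$ of $\mf g'$ acts non-trivially on $V_\alpha$, and it maps isomorphically onto $\mf s_\alpha$. It is enough to show that $\mf a_\alpha=\mf a_\beta$ implies $\alpha=\pm\beta$.

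The algebra $\mf s_{1/2}$ has type $C$ and rank at least two, so it is not isomorphic to any special linear algebra. We may therefore assume that $2\alpha$ and $2\beta$ are non-zero. If $\mf a_\alpha=\mf a_\beta$, then as a $\mf g'$-module $V_\alpha$ is isomorphic to $V_\beta$ or to its dual $V_{-\beta}$. After changing the sign of $\beta$ we may assume that $V_\alpha\cong V_\beta$. Let $h$ be their common dimension, and suppose that $\alpha\ne\beta$.

Choose $u$ as in Lemma~\ref{l:separate}. By symmetry we may assume that $u\alpha$ is mixed. Let $\Theta'_u$ be the component of $\Theta_u$ in $\mf g'$. The center of $\mf g$ acts by scalars on $V_\alpha$ and on $V_\beta$, by Schur's lemma. So $\Theta'_u$ acts on each of them as the traceless part of $\Theta_u$.

On $V_\alpha$ it has the positive eigenvalue $1-s(u\alpha)/h$, with multiplicity $s(u\alpha)>0$. On $V_\beta$ its only possible positive eigenvalue is $1-s(u\beta)/h$. The two modules are isomorphic, so $s(u\alpha)=s(u\beta)$. This contradicts the choice of $u$.
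\end{proof}

Parts (a) and (b) of Theorem~\ref{t:main} are now proved.

\section{The Hodge group of $J_d$}\label{s:hodgegroup}

It remains to compute the center. For $p\nmid n$ this calculation is due to Xue and Zarhin \cite{XZ1}.

\begin{proof}[Proof of Theorem~\ref{t:hodge}]
By Theorem~\ref{t:main}(a) we have $S_d\subset\Hg(J_d)\subset U_d$. This settles the case $d=2$, so assume $d>2$.

The determinant identifies $U_d/S_d$ with the norm one torus of $\Q(\zeta_d)$. The rational cocharacters of this torus are the odd functions $(\Z/d)^\times\to\Q$. The image of $\Hg(J_d)$ is the subtorus whose rational cocharacters are spanned by the translates of
\[
b(u)=\tfrac12\bigl(s(u/d)-s(-u/d)\bigr).
\]
So the codimension of $\Hg(J_d)$ in $U_d$ is the number of odd characters $\chi$ of $(\Z/d)^\times$ with $\sum_u\chi(u)b(u)=0$.

Let $B_1$ be the function of period $1$ with $B_1(0)=0$ and $B_1(z)=z-\frac12$ for $0<z<1$. The formula for $s$ gives
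\[
b(u)=nB_1(u/d)-B_1(nu/d).
\]
Let $\chi$ be odd. Since $d$ is a prime power, the sum $\sum_u\chi(u)B_1(u/d)$ is the generalized Bernoulli number $B_{1,\chi}$ of the associated primitive character. It is non-zero, by Dirichlet's theorem.

Write $n=p^in'$ with $p\nmid n'$. The sum $\sum_u\chi(u)B_1(nu/d)$ vanishes unless $p^i<d$ and $\chi$ factors through $(\Z/(d/p^i))^\times$. In that case it equals $p^i\ol\chi(n')B_{1,\chi}$. Hence $\sum_u\chi(u)b(u)$ is either $nB_{1,\chi}$ or
\[
p^i\bigl(n'-\ol\chi(n')\bigr)B_{1,\chi}.
\]
It vanishes exactly when $n'=1$, $n<d$, and $\chi$ factors through $(\Z/(d/n))^\times$. There are $\varphi(d/n)/2$ such odd characters if $d/n\ge3$, and none otherwise.
\end{proof}

\section{The Hodge classes on powers of $J$ are algebraic}\label{s:cycles}

In this section varieties are smooth and projective over $\C$, unless stated otherwise. Cohomology has complex coefficients, and a class is called \emph{algebraic} if it is a complex linear combination of cycle classes.

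\subsection{Subspaces of Fermat type}
Let $E$ be the Jacobian of the Fermat curve of degree $q$. We use the following theorem of Aoki \cite{Ao2}, which rests on the cycles he constructed in \cite{Ao1}. It is also a special case of the recent preprint \cite{OA2}.

\begin{theorem}\label{t:aoki}
If $q$ is a prime power, the Hodge conjecture holds for every power of $E$.
\end{theorem}

We say that a subspace of $H^*(X)$ is of \emph{Fermat type} if it lies in the sum of the images of finitely many algebraic correspondences from powers of $E$. This property is preserved by algebraic correspondences and by external products.

Polarizable Hodge structures form a semisimple category, so a Hodge class in such a sum of images lifts to Hodge classes on the powers of $E$. By Theorem~\ref{t:aoki}, a subspace of Fermat type that is fixed by the Hodge group therefore consists of algebraic classes.

Let $F^j$ be the Fermat hypersurface of degree $q$ and dimension $j$. Then $H^*(F^j)$ is of Fermat type. This is clear for $j\le1$. For larger $j$ it follows by induction, because the blow-up of $F^{j-1}\times F^1$ along $F^{j-2}\times F^0$ maps onto $F^j$ \cite[Theorem~I]{SK}.

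\begin{proposition}\label{p:det}
Let $\alpha=a/q\ne0$ and $h=\dim V_\alpha$. The line
\[
\textstyle\bigwedge^hV_\alpha\subset V_\alpha^{\otimes h}\subset H^h(C^h)
\]
is of Fermat type.
\end{proposition}

\begin{proof}
Let $d$ be the order of $\alpha$. The group $\mu_q^h\rtimes\SS_h$ acts on $C^h$, with quotient the space $\P^h$ of binary forms of degree $h$. Let $N$ be the kernel of the character $(\zeta_1,\dots,\zeta_h;\sigma)\mapsto\prod\zeta_i^a$, and let $\tau:C^h\to Z=C^h/N$ be the quotient map. The variety $Z$ is normal, though possibly singular.

Classes of degree one anticommute, so $\SS_h$ fixes the alternating tensors in $V_\alpha^{\otimes h}$. Hence a generator $\xi$ of $\bigwedge^hV_\alpha$ is $N$-invariant, and $\xi=\tau^*\eta$ for some $\eta\in H^h(Z)$.

For $\rho\in\P^1$, let $\ell_\rho$ be the linear form on $\P^h$ given by evaluation at $\rho$. The function field of $Z$ is generated over that of $\P^h$ by $w=(y_1\cdots y_h)^{q/d}$, and
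\[
w^d=\prod_if(x_i)=\text{const}\cdot\prod_{\rho\in R}\ell_\rho/\ell_\infty,
\]
where $R$ is the set of roots of $f$. Put $R'=R$ if $d\mid n$, and $R'=R\cup\{\infty\}$ otherwise. In both cases $R'$ has $h+2$ elements. Also, up to a $d$th power, $w^d$ is a monomial in the ratios $\ell_\rho/\ell_{\rho'}$ with $\rho,\rho'\in R'$.

Any $h+1$ of the forms $\ell_\rho$ are independent. So there is a relation $\sum_{\rho\in R'}b_\rho\ell_\rho=0$ with every $b_\rho\ne0$. The equations $t_\rho^q=b_\rho\ell_\rho$ define a finite surjection $F^h\to\P^h$, under which the ratios become $q$th powers. Since $F^h$ is normal, this map lifts to a finite surjection $g:F^h\to Z$.

Let $Y$ be a resolution of an $h$-dimensional component of $F^h\times_ZC^h$, with projections $r_1$ to $F^h$ and $r_2$ to $C^h$. Then
\[
r_{2*}r_1^*(g^*\eta)=r_{2*}r_2^*\xi=\deg(r_2)\,\xi.
\]
So $\xi$ is in the image of an algebraic correspondence from $F^h$.
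\end{proof}

\subsection{The Hodge and Tate conjectures}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
The group $H^i(J^m)$ is spanned by the images of $H^1(C)^{\otimes i}\subset H^i(C^i)$ under algebraic correspondences. As $\Hg(J)$ is reductive, it is enough to show that its invariants in $H^1(C)^{\otimes i}$ are algebraic.

These invariants are fixed by $S$. Apply the first fundamental theorem of invariant theory for the special linear and symplectic groups. It shows that the $S$-invariants are spanned by tensor products, with the factors permuted, of lines of two kinds:
\begin{itemize}
\item the line in $V_\alpha\otimes V_{-\alpha}$ dual to the cup product;
\item the line $\bigwedge^hV_\alpha$, where $h=\dim V_\alpha$.
\end{itemize}
Each such product is stable under $\Hg(J)$. So the invariants of $\Hg(J)$ are spanned by those products on which it acts trivially.

Lines of the first kind are fixed by $\Hg(J)$, and are algebraic by the Lefschetz theorem on $(1,1)$-classes. In an invariant product, the product of the lines of the second kind is therefore invariant as well. It is of Fermat type by Proposition~\ref{p:det}, and hence algebraic. This proves the Hodge conjecture.

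By Theorem~\ref{t:main}(b), every $\ell$-adic Tate class on $J^m$ is a $\Q_\ell$-linear combination of Hodge classes. These are classes of cycles over $\C$, and so of cycles over $\ol K$. The Tate conjecture follows.
\end{proof}

\section{Two complements: families, and composite exponents}\label{s:complements}

\begin{proof}[Proof of Corollary~\ref{c:family}]
After passing to a cover of degree at most two, we may assume that $\pi_1(B)$ permutes the roots through $\AA_n$. Choose a finitely generated field $k_0\subset\C$, containing $\mu_q$, over which $B$, $f$ and a square root of the discriminant are defined. As base point take a point of $B(\C)$ that is generic over $k_0$. This embeds $K=k_0(B)$ in $\C$, and Theorem~\ref{t:main} applies to the fiber.

Let $N\subset L$ be the Zariski closure of the monodromy group. Its identity component $N^\circ$ is semisimple \cite[\S4.2]{De1}, and so lies in $S$. The geometric fundamental group is normal in the arithmetic one. Hence $N\otimes\Q_p$ is normalized by $G_p$, which contains $S\otimes\Q_p$. Each $S_d$ is almost simple over $\Q$, so $N^\circ$ is the product of some of the $S_d$.

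Suppose that $S_d$ is omitted. Then $N$ acts on $H_d$ through a finite group. This group is normalized by the connected group $S_d$, and hence centralized by it. So monodromy acts by scalars on $V_\alpha$, for $\alpha$ of order $d$. But by Proposition~\ref{p:standard} it acts through $\AA_n$ on the reduction $P$ or $D$ of a lattice in $V_\alpha$, and this action is not scalar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:composite}]
Write $m=ab$ with $a$ and $b$ coprime and greater than $1$. Let $n>\max(b,4)$ be any multiple of $a$ that is prime to $b$, and put
\[
f=(x+1)^n-tx^b.
\]
The map $x\mapsto(x+1)^n/x^b$ has three branch points. Their local monodromies are an $n$-cycle, a product of disjoint cycles of lengths $b$ and $n-b$, and a transposition. If we label the sheets so that the $n$-cycle is $(1\,2\,\cdots\,n)$, the transposition exchanges two labels differing by $b$ modulo $n$. Since $b$ is prime to $n$, these permutations generate $\SS_n$. By Hilbert's irreducibility theorem, $f$ has Galois group $\SS_n$ over $\Q$ for some $t\in\Q^\times$.

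The functions $u=(x+1)^{n/a}/y^b$ and $v=x/y^a$ on the curve $y^m=f(x)$ satisfy
\[
u^a-tv^b=1.
\]
They define a non-constant map to the smooth projective model $X$ of this curve, and the map is equivariant for $\mu_m\cong\mu_a\times\mu_b$. The group $H^1(X,\C)$ is the sum of the characters that are non-trivial on both factors, each occurring once. In particular, every character of order $m$ occurs exactly once.

So the cohomology of the new part of the Jacobian of $y^m=f(x)$ contains a sub-Hodge structure of dimension one over $\Q(\zeta_m)$. Its own dimension over $\Q(\zeta_m)$ is at least $n-2\ge3$, so the new part is not simple.
\end{proof}

\end{document}
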